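# Quantum state transfer at the speed limit in a quasiperiodic ultracold atomic gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edge-localized winding states of a bichromatic optical lattice can be moved between opposite boundaries by varying the phason angle. Adiabatic sweeps must pass a narrow avoided crossing, so their duration grows with the localization of the state. Here, we construct a phason-only protocol that avoids this crossing. It expands the edge state, releases it as a wave packet, accelerates it with Bragg pulses, and recaptures it at the far wall. For an Aubry–André–Harper chain of length $L$ and hopping $J$, we prove that the transfer takes the time $(1+o(1))L/2J$ with infidelity $O(L^{-1/2})$. This holds at every quasiperiodic strength, including the localized phase. No control of the onsite energies is faster at leading order. We also prove the protocol for the full continuum Hamiltonian, where higher bands allow a transfer time $o(L)$ at all but countably many lattice depths.

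## I. Introduction

Quasiperiodic lattices host edge states whose energies wind through the spectral gaps as the phason angle is varied. These winding states can carry an excitation from one boundary to the other [1,2]. Völkering, Ghosh, Holmvall, and Molignini [3] recently optimized this transfer for ultracold atoms in a bichromatic lattice. Their locally adiabatic protocols reach a simulated fidelity of 99.6% for 13 wells. They also find a tradeoff: better localized states meet a smaller gap and need more time. Small avoided crossings likewise limit pumping in long or localized Aubry–André–Harper (AAH) chains [4].

Faster schemes exist in other settings. In the Su–Schrieffer–Heeger chain, Lang and Büchler [5] tune the hopping globally toward the critical point and bound the bulk losses for times $L^{1+1/n}$. Domain walls [6] and local potentials [7] also shorten the transfer. The speed limit itself has been approached numerically with a moving trap [8], and experimentally with individually designed couplings [9]. To our knowledge, no protocol using one global parameter has been proved to attain the optimal velocity with vanishing error.

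In this work, we show that the phason alone attains it. We keep the Hamiltonian, the lattice depths, and the mirror-symmetric task of Ref. [3], and change only the function $\varphi(t)$. For the states defined in Sec. II, the optimal transfer time in the chain is $L/2J$ at leading order, however strongly they are localized. The tradeoff therefore survives only in a sublinear correction.

Several ingredients are known. These are the widening of edge modes near a gap closing [5], packets at the inflection point of a band [10], time-symmetric emission and absorption [11], Bragg pulses [12], and the suppression of the secondary lattice by phason modulation [13]. Our contribution is their combination into an optimal protocol, with error bounds in both the chain and the continuum.

The paper is organized as follows. Section II defines the model and the winding states. Section III constructs the protocol and bounds its errors. Section IV gives the resulting performance and proves optimality, and Sec. V concludes. The spectral arguments are in the appendices.

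## II. Model: Winding states in a bichromatic lattice

We set $\hbar$ and the primary lattice spacing to one. A particle moves between hard walls at $x=0$ and at an integer $x=L$, under

$$H(z)=H_0+V_z,\qquad V_z(x)=\mathrm{Re}\,(ze^{iqx}),\qquad q=2\pi\beta,\quad \beta=\tfrac{\sqrt5-1}{2}. \tag{1}$$

A *phason protocol* has $z(t)=\Delta e^{i\varphi(t)}$ with a fixed amplitude $\Delta>0$. We treat two models together.

- **Continuum.** Here $H_0=-\partial_x^2+\frac{V_p}{2}\cos2\pi x$, with $V_p>0$ and $\Delta=V_d/2$. This is the noninteracting Hamiltonian of Ref. [3], with the mass set to $1/2$.
- **Chain.** Here $(H_0\psi)(x)=-J[\psi(x+1)+\psi(x-1)]$, with $x\in\mathbb Z$ or $x\in\mathbb Z+\frac12$, and $\psi$ is odd about each wall. The first choice is the usual open AAH chain. The second adds an energy $J$ on the end sites, as a wall on a barrier top does. We set $J=1$ in the derivations.

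### A. Bloch states

For $K\notin\pi\mathbb Z$, let $\Phi_K$ be the Bloch state with energy $\varepsilon_K$ and velocity $v_K=d\varepsilon_K/dK$. In the chain, $\Phi_K=e^{iKx}$ and $\varepsilon_K=-2J\cos K$. In the continuum,

$$\Phi_K=e^{iKx}\sum_nc_ne^{2\pi inx},\qquad c_n\in\mathbb R,\quad \sum_n c_n^2=1,$$

and $\Phi_K$ is the continuation of the plane wave $e^{iKx}$ from $V_p=0$. In both models $\Phi_K(-x)=\overline{\Phi_K(x)}$. Brackets between Bloch functions denote cell averages.

We write $\Phi$, $\varepsilon_0$, and $v_0>0$ for the values at the Bragg momentum $k_0=q/2$. The Bragg coupling $M=\langle\Phi|e^{iqx}|\overline\Phi\rangle$ equals 1 in the chain. In the continuum $M=\sum_n c_nc_{-n}>0$, because the lowest-band coefficients alternate in sign by the Perron–Frobenius theorem.

With $\hat v=i[H_0,x]$, we have $\langle\Phi_K|\hat v|\Phi_K\rangle=v_K$. For a slowly varying envelope $f$ and a Bloch function $u$,

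$$H_0(fu)=fH_0u-if'\hat vu+O(f''). \tag{2}$$

For a Bloch function $u$, the equation $(H_0-E)w=u$ has a bounded Bloch solution if $u$ is orthogonal to any state of energy $E$ at its quasimomentum. We use this fact repeatedly.

### B. Winding states

Let $H^\infty(z)$ and $H^+(z)$ denote Eq. (1) on the whole line and on the half-line $x>0$. Since $\beta$ is irrational, the spectrum of $H^\infty$ depends only on $|z|$. Cutting the line changes the resolvent by a rank-one operator. Inside a gap of $H^\infty$, the spectrum of $H^+$ therefore consists of at most one eigenvalue [14]. Its eigenvector is real and decays exponentially, and we call it a winding state.

We write $\|\cdot\|_1$ for the Sobolev $H^1$ norm in the continuum and for the ordinary norm in the chain.

**Lemma 1.** *For small $\delta>0$:*

*(a) $H^\infty(\delta e^{i\varphi})$ has no spectrum within a distance $\frac{\delta M}{2}[1-O(\delta^{1/2})]$ of $\varepsilon_0$.*

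*(b) For $\varphi\in[\frac\pi4,\frac{3\pi}4]$, $H^+(\delta e^{i\varphi})$ has an eigenvalue $\varepsilon_0-\frac{\delta M}{2}\cos\varphi+O(\delta^2)$, at a distance $\gtrsim\delta$ from the rest of its spectrum. At $\varphi=\pi/2$, up to $O(\delta)$ in $\|\cdot\|_1$, the normalized eigenvector is*

$$2\sqrt{\kappa_\delta}\,e^{-\kappa_\delta x}\,\mathrm{Im}\,\Phi,\qquad \kappa_\delta=\delta M/2v_0 . \tag{3}$$

A winding state $\psi_w$ with $|z|=\Delta$ is *principal* if it can be continued to the state (3) at some small $z=i\delta_0$. The continuation must remain an isolated eigenstate of $H^+$ along a smooth path in the disc $|z|\le\Delta$.

We say that the gap *stays open up to $\Delta$* if some continuous function $E(\delta)$ on $(0,\Delta]$ equals $\varepsilon_0$ for small $\delta$ and never meets the spectrum of $H^\infty(\delta)$.

**Proposition 2.**

*(a) If the gap stays open up to $\Delta$, there is a principal winding state with energy $E(\Delta)$.*

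*(b) In the chain, the gap stays open for every $\Delta>0$, and $E(\Delta)$ can be any energy in it. As $\Delta\to\infty$, one principal state has inverse participation ratio $\mathrm{IPR}=1-O(J^2/\Delta^2)$.*

*(c) In the continuum, the gap stays open for small $\Delta$ at any $V_p$. It also stays open for any fixed $\Delta/J$ once $V_p$ is large enough, where $4J$ is the width of the lowest band.*

The proofs are in Appendices A and B. In particular, if a single left-edge branch crosses the gap once per phason cycle, all states on that branch are principal.

The initial state is $\psi_w$, restricted to the box and normalized. The target is its mirror image $R\psi_w$, where $(R\psi)(x)=\psi(L-x)$. Since

$$RH(z)R=H(\bar ze^{-iqL}), \tag{4}$$

the target is the right-edge state at $\varphi_2=2\varphi_0-\varphi_1$, with $\varphi_0=-\pi\beta L$, as in Ref. [3]. The fidelity is $\mathcal F=|\langle R\psi_w|\psi(T)\rangle|^2$.

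## III. Analytical calculations: release-and-recapture protocol

We first allow any control with $|z(t)|\le\Delta$, and reduce it to a phason protocol in Sec. III D. The parameters are

$$\kappa=L^{-2/3},\qquad \nu=\frac{L^{-1/4}}{\ln L},\qquad h=L^{-1/6},\qquad \eta=L^{-1/3}. \tag{5}$$

For each stage, we give a trial state $\Psi(t)$ that obeys the wall conditions. By Duhamel's formula, its distance from the exact solution is at most the sum of its jumps plus $\int\|(i\partial_t-H)\Psi\|\,dt$. We call this quantity the error. Overall phases are omitted. Constants may depend on $\Delta$, $V_p$, and $\psi_w$, but not on $L$.

### A. Adiabatic expansion

We move $z$ along the path defining $\psi_w$, reaching $i\delta_0$ in the time $1/\nu$. We then reset the clock and apply the ramp

$$z=i\delta(t),\qquad \delta(t)=(\delta_0^{-1}+\nu t)^{-1}, \tag{6}$$

until $\kappa_\delta=\kappa$. The total duration is $O(1/\nu\kappa)=O(L^{11/12}\ln L)$.

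Let $b(t)$ be the real instantaneous eigenvector of $H^+$, with energy $E$ and spectral separation $d$. Let $G$ be the reduced resolvent at $E$. Following the usual adiabatic argument [15], take

$$\Psi=e^{-i\int E\,dt}(b+w),\qquad w=iG\dot b,\qquad \dot b=-G\dot V_zb .$$

The residual has norm $\|\dot w\|$, and

$$\|w\|_1\lesssim\frac{|\dot z|}{d^2},\qquad \|\dot w\|\lesssim\frac{|\ddot z|}{d^2}+\frac{|\dot z|^2}{d^3}. \tag{7}$$

On the first leg $d\gtrsim1$, so the error is $O(\nu)$. On the ramp, $d\gtrsim\delta$, $|\dot z|=\nu\delta^2$, and $|\ddot z|=2\nu^2\delta^3$. The error there is of order $\nu+\nu^2\int\delta\,dt=O(\nu\ln L)$.

To satisfy the right wall condition, multiply $\Psi$ by a smooth cutoff that falls from 1 to 0 between $L/2$ and $3L/4$. The extra residual is $O(1/L)$ times the $\|\cdot\|_1$ norm of the tail of $\Psi$. Apart from exponentially small terms, this tail is $O(\nu)$ on the first leg and $O(\nu+\delta)$ on the ramp, by Eq. (3). The extra error is thus $O(\nu)$.

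The stage ends in the state $2\sqrt\kappa\,e^{-\kappa x}\,\mathrm{Im}\,\Phi$, with error $O(L^{-1/4})$.

### B. Release and free flight

Define the even envelope

$$g(y)=\sqrt\kappa\,e^{-\sqrt{\kappa^2y^2+h^2}}\;\zeta(\kappa y/\ln L),$$

where $\zeta$ is smooth and even, equals 1 on $[-1,1]$, and vanishes outside $[-2,2]$. Its support is $|y|\le\ell=2\kappa^{-1}\ln L$. Using $\sqrt{u^2+h^2}-|u|\le h^2/\sqrt{u^2+h^2}$ and direct differentiation,

$$\|g-\sqrt\kappa e^{-\kappa|y|}\|\lesssim h^{3/2}=L^{-1/4},\qquad \|g'\|\lesssim\kappa,\qquad \|g''\|+\|g'''\|\lesssim\kappa^2h^{-1/2}=L^{-5/4}. \tag{8}$$

Lattice sums obey the same bounds, since $g$ varies on scales of at least $h/\kappa\gg1$.

We now set $z=0$ and consider the packet

$$p_K(x,t)=e^{-i\varepsilon_Kt}\left[g(y)\Phi_K(x)+g'(y)\Xi_K(x)\right],\qquad y=x-x_c-v_Kt, \tag{9}$$

where $(H_0-\varepsilon_K)\Xi_K=i(\hat v-v_K)\Phi_K$. The right side is orthogonal to $\Phi_K$, so $\Xi_K$ exists. It vanishes in the chain. By Eq. (2), the terms containing $g$ and $g'$ cancel in $(i\partial_t-H_0)p_K$. The residual is $O(L^{-5/4})$, so a flight of duration $O(L)$ has error $O(L^{-1/4})$.

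For the release, take $K=k_0$, $x_c=0$, and

$$\Psi=-i\,[p_{k_0}(x,t)-p_{k_0}(-x,t)].$$

This state obeys the left wall condition and has the same residual bound, because $H_0$ is even. At $t=0$ it equals $2g\,\mathrm{Im}\,\Phi+O(\kappa)$, which matches the expanded edge state by Eq. (8).

After the time $x_1/v_0$, with $x_1=\ell+2$, the image term has left the box. The state is then $g(x-x_1)\Phi$, up to $O(L^{-1/4})$. Thus the wall turns the entire standing wave into one right-moving packet.

### C. Bragg acceleration

Consider the ladder $K_j=k_0+jq$. Put $\omega=\varepsilon_{K_{j+1}}-\varepsilon_{K_j}$ and $M_j=\langle\Phi_{K_{j+1}}|e^{iqx}|\Phi_{K_j}\rangle\in\mathbb R$. We call rung $j$ *regular* if the following conditions hold:

1. $M_j\ne0$.
2. $\varepsilon_{K_j}-\omega$ is not a Bloch energy at quasimomentum $K_{j-1}$.
3. $\varepsilon_{K_j}+2\omega$ is not a Bloch energy at quasimomentum $K_{j+2}$.

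Let $d_j$ be the smaller of the two detunings in conditions 2 and 3.

We apply $z=\eta e^{-i\omega t}$ for the time $\pi/\eta|M_j|$. The trial state is

$$\Psi=g(x-x_1)\,e^{-i\varepsilon_{K_j}t}\left[a_0\Phi_{K_j}+a_1e^{-i\omega t}\Phi_{K_{j+1}}+\eta w\right], \tag{10}$$

with $a_0=\cos(\eta M_jt/2)$ and $a_1=-i\sin(\eta M_jt/2)$. These amplitudes cancel the resonant part of the drive. The remainder is $\frac\eta2\sum_{n=-1}^{2}e^{-in\omega t}f_n$, where

$$f_{-1}=a_0e^{-iqx}\Phi_{K_j},\qquad f_0=a_1(e^{-iqx}\Phi_{K_{j+1}}-M_j\Phi_{K_j}),$$

$$f_1=a_0(e^{iqx}\Phi_{K_j}-M_j\Phi_{K_{j+1}}),\qquad f_2=a_1e^{iqx}\Phi_{K_{j+1}}.$$

It is cancelled by

$$w=-\tfrac12\sum_ne^{-in\omega t}(H_0-\varepsilon_{K_j}-n\omega)^{-1}f_n .$$

The terms $n=0,1$ exist by orthogonality, and the terms $n=-1,2$ by regularity.

The residual now comes from $\dot a_{0,1}$ in $w$, from $V_zw$, and from the envelope. It is $O(\eta^2/d_j+\kappa)$ for $\eta\lesssim d_j$. The pulse therefore turns $g\Phi_{K_j}$ into $g\Phi_{K_{j+1}}$ with error

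$$O(\eta/d_j+\kappa/\eta). \tag{11}$$

In the chain $M_j=1$ and $f_0=f_1=0$, so the constants are uniform in $j$.

After $m$ pulses, with $m$ chosen so that $v_{K_m}>0$, we set $z=0$. The packet flies according to Eq. (9) until its center reaches $L/2$. We call this time $T/2$.

### D. Phason-only implementation

Divide $[0,T/2]$ into intervals of length $\tau\simeq L^{-5/4}$. On each interval, the mean of $z$ lies in the disc $|z|\le\Delta$. It is therefore the midpoint of two points on the circle $|z|=\Delta$. Holding each of them for a time $\tau/2$ defines a phason protocol $\tilde z(t)$.

The function $W(x,t)=\int_0^t(V_{\tilde z}-V_z)\,dt'$ and its first two spatial derivatives are $O(\tau)$. Replacing $\Psi$ by $e^{-iW}\Psi$ adds only the residual $[H_0,e^{-iW}]\Psi$. This is $O(\tau)$, since all our trial states have bounded $\|\Psi\|_1$. The added error is $O(L\tau)=O(L^{-1/4})$. The jumps of $\varphi$ can be smoothed at arbitrarily small cost.

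If the secondary lattice can be dimmed directly, this step is unnecessary.

### E. Recapture

Let $U$ be the propagator of the first half. For the second half, we set

$$\varphi(T-t)=-\varphi(t)-qL .$$

By Eq. (4) and the reality of $H$, its propagator is $RU^{\mathsf T}R$. With $\chi=U\psi_w$, the transfer amplitude is

$$\psi_w^{\mathsf T}U^{\mathsf T}RU\psi_w=\langle\overline{R\chi}|\chi\rangle. \tag{12}$$

Suppose the total error of the first half is $\epsilon$. Up to a phase, $\chi$ then lies within $\epsilon$ of $\chi_0=g(x-L/2)\Phi_{K_m}$. Since $g$ is real and even, $\overline{R\chi_0}=e^{-iK_mL}\chi_0$. The two unit vectors in Eq. (12) thus agree within $2\epsilon$, up to a phase. Hence

$$1-\mathcal F\le4\epsilon^2. \tag{13}$$

## IV. Transfer protocol performance

**Theorem 3 (chain).** *Let $\Delta>0$ and let $\psi_w$ be principal.*

*(a) There is a phason protocol with*

$$T=\frac{L}{2J}+O(L^{11/12}\ln L),\qquad 1-\mathcal F=O(L^{-1/2}). \tag{14}$$

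*(b) With arbitrary real, time-dependent onsite energies, a fidelity bounded away from zero requires $T\ge L/2J-O(L^{1/3})$.*

*Proof.* (a) The detunings follow from

$$\varepsilon_{K+q}+\varepsilon_{K-q}-2\varepsilon_K=4J(1-\cos q)\cos K .$$

The golden mean has bounded partial quotients, which has two standard consequences. First, $|\cos K_j|\ge\frac12|\sin 2K_j|\gtrsim1/(j+1)$. Every rung is therefore regular, with $d_j\gtrsim1/(j+1)$. Second, the points $K_0,\dots,K_n$ are $O(1/n)$-dense modulo $2\pi$.

Choose $m\le L^{1/24}$ with $K_m$ within $O(L^{-1/24})$ of $\pi/2$ modulo $2\pi$. Then $v_{K_m}=2J[1-O(L^{-1/12})]$. By Eq. (11), the pulses have total error $O(m^2L^{-1/3})=O(L^{-1/4})$. They last a time $O(L^{3/8})$. Adding the other stages and applying Eq. (13) gives Eq. (14).

(b) We use the exponential-weight form of the Lieb–Robinson argument [16]. The anti-Hermitian part of $e^{\mu x}He^{-\mu x}$ has norm at most $2J\sinh\mu$, whatever the onsite energies are. Hence $\|e^{\mu x}\psi(t)\|$ grows at most at this rate, and

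$$\sqrt{\mathcal F}\le\|e^{-\mu x}R\psi_w\|\,\|e^{\mu x}\psi(T)\|\le\|e^{\mu x}\psi_w\|^2\,e^{-\mu L+2JT\sinh\mu}.$$

The prefactor is bounded for small $\mu$. Taking $\mu=L^{-1/3}$ proves the claim. ∎

Site-resolved control of the potential thus offers no leading-order advantage over the phason. By Proposition 2(b), Eq. (14) also covers states concentrated almost entirely on the end site, deep in the localized phase.

Adiabatic following cannot achieve Eq. (14). A real eigenvector carries no current. If the state stays within a small distance $\epsilon$ of one, up to a phase, then $|d\langle x\rangle/dt|\le4J\epsilon$. Crossing the chain then takes $T\gtrsim L/J\epsilon$, so $T/L$ diverges as $\epsilon\to0$. This argument applies to every protocol order considered in Ref. [3].

**Theorem 4 (continuum).** *Let $\psi_w$ be principal.*

*(a) For every $V_p>0$, there is a phason protocol with $T=L/v_0+O(L^{11/12}\ln L)$ and $1-\mathcal F=O(L^{-1/2})$.*

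*(b) For all $V_p$ outside a countable set and every $v>0$, there is a phason protocol with $T\le L/v$ for large $L$, and $1-\mathcal F=O(L^{-1/2})$. Consequently, $\mathcal F\to1$ is possible with $T=o(L)$.*

*Proof.* For (a), apply Sec. III with $m=0$. For (b), Appendix C shows that all rungs are regular and that $\sup_jv_{K_j}=\infty$. Fix $m$ with $v_{K_m}>v$ and apply Sec. III. Letting $v$ grow sufficiently slowly with $L$ gives the last statement. ∎

Theorem 4 involves no tight-binding, two-level, or rotating-wave assumption. In a deep lattice, $v_0\to2J\sin\pi\beta\approx0.93\times2J$. The protocol without pulses is then already within 7% of the lowest-band velocity limit.

Both theorems also hold if $\beta$ is replaced in the box by its approximant $F_{n-1}/F_n$, with $L=F_n$. The potential then changes by $O(|z|/L)$. Since $\int|z|\,dt=O(L^{1/4}\ln^2L)$ for the control of Secs. III A–C, the added error is negligible.

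## V. Conclusions and Outlook

We have shown that phason control transfers principal winding states across the AAH chain in the optimal time $L/2J$, at leading order, with vanishing error. Localization affects only the constants in the correction terms. In the continuum, the same control accesses higher bands and generically removes the linear limit altogether.

The results have four restrictions.

- They are asymptotic. We have not optimized the constants and claim no fidelity value for 13 wells.
- They concern principal states. For a specified continuum depth, such as $10$ recoil energies, the gap condition still has to be checked at the desired $\Delta$.
- Without direct control of the secondary depth, our construction uses a phason modulation rate that grows with $L$.
- The lattice is clean and noninteracting. The free flight has no topological protection against disorder.

Natural next steps are a numerical optimization for short chains and the determination of the optimal continuum exponent.

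## Appendix A: Winding states at weak detuning

**Proof of Lemma 1(a).** Let $\Pi$ project onto lowest-band states within $r=\delta^{1/2}$ of $\pm k_0$. On the complementary subspace, $|H_0-\varepsilon_0|\gtrsim r$. For $|E-\varepsilon_0|\le\delta M$, eliminating that subspace by a Schur complement changes $\Pi H\Pi$ by $O(\delta^2/r)=O(\delta^{3/2})$.

The potential shifts quasimomenta by $\pm2k_0$, and $3k_0\not\equiv\pm k_0$ modulo $2\pi$. Hence $\Pi(H-\varepsilon_0)\Pi$ splits into $2\times2$ blocks on the momenta $\pm k_0+p$, with $|p|\le r$. The diagonal entries are $\pm v_0p+O(p^2)$. The off-diagonal entries have modulus $\delta M/2+O(\delta|p|)$. The eigenvalues therefore have modulus at least

$$[1-O(r)]\sqrt{v_0^2p^2+\delta^2M^2/4},$$

which proves (a).

**Proof of Lemma 1(b).** We use a two-scale construction of the type developed in Ref. [17]. For any $\varphi$ and for $\vartheta\in[\frac\pi4,\frac{3\pi}4]$, put

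$$E=\varepsilon_0+\frac{\delta M}2\cos\vartheta,\qquad \lambda=\frac{\delta M}{2v_0}\sin\vartheta,\qquad \alpha=\frac{\varphi+\vartheta}2,$$

$$u=e^{-\lambda x}(u_0+\delta w),\qquad u_0=\mathrm{Re}\,(e^{i\alpha}\Phi). \tag{A1}$$

By Eq. (2),

$$(H-E)u=e^{-\lambda x}\left[i\lambda\hat vu_0+V_zu_0-(E-\varepsilon_0)u_0+\delta(H_0-\varepsilon_0)w+O(\delta^2)\right].$$

The first three terms are Bloch functions with quasimomenta $\pm k_0$ and $\pm3k_0$. Their component along $\Phi$ is

$$\tfrac12e^{i\alpha}\left[i\lambda v_0+\tfrac{\delta M}{2}e^{-i\vartheta}-(E-\varepsilon_0)\right]=0,$$

and the component along $\overline\Phi$ is its conjugate. Moreover, $\varepsilon_0$ is not a Bloch energy at $\pm3k_0$. A bounded real $w$ therefore cancels these terms. On the half-line, the residual has norm $O(\delta^{3/2})$, while $\|u\|$ is of order $\delta^{-1/2}$.

Now take $\vartheta=\pi-\varphi$, so that $u_0=-\mathrm{Im}\,\Phi$ is odd. The wall condition is violated only at order $\delta$. We restore it by adding to $w$ a bounded multiple of $\mathrm{Re}\,\Phi$. This is possible because the even solution $\mathrm{Re}\,\Phi$, being independent of the odd one, violates the wall condition. The residual bound is unchanged.

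After normalization, $u$ has residual $O(\delta^2)$, so $H^+$ has spectrum within $O(\delta^2)$ of $E$. By (a) and Sec. II B, this is a single eigenvalue with separation $\gtrsim\delta$. The normalized eigenvector differs from $u/\|u\|$ by $O(\delta)$. The eigenvalue equation gives the same bound in $\|\cdot\|_1$. Setting $\varphi=\pi/2$ yields Eq. (3). ∎

## Appendix B: Continuation to arbitrary detuning

**Proof of Proposition 2(a).** Fix a small $\delta_0$ with $E(\delta_0)=\varepsilon_0$, and consider the annulus $\delta_0\le|z|\le\Delta$. At the energy $E(|z|)$, there is a real solution decaying at $+\infty$. It is unique up to scale and depends continuously on $z$ [14].

Its boundary data define a point $\Theta(z)$ of the real projective line. These data are $(u(0),u'(0))$ in the continuum and two adjacent values at the wall in the chain. The wall condition selects one point $\Theta_w$.

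On the inner circle, use Eq. (A1) with $\vartheta=\pi/2$. Subtracting $(H^\infty-\varepsilon_0)^{-1}$ applied to the residual on $x\ge-2$ gives the exact decaying solution. By Lemma 1(a), this correction is $O(\delta_0^{1/2})$, also in the boundary data. Those data are thus close to the data of $\mathrm{Re}\,(e^{i(\varphi/2+\pi/4)}\Phi)$. It follows that $\Theta$ has degree $\pm1$ on the inner circle, where it equals $\Theta_w$ only near $\varphi=\pi/2$.

By homotopy, every closed curve winding once around the annulus meets the compact set $Z=\Theta^{-1}(\Theta_w)$. Some connected component of $Z$ must then touch both boundary circles. Otherwise, such a curve could be drawn avoiding $Z$.

This component lies in the relatively open set where $H^+$ has an eigenvalue in the gap. A smooth path in that open set therefore joins its outer and inner ends. Along the path, the eigenvalue is unique, continuous, and isolated. Lemma 1(b) continues the path to $i\delta_0$.

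**Proof of Proposition 2(b).** Openness of the gap is a special case of the dry ten martini theorem [18]. We give a short direct proof, which also supplies a uniform bound.

Let $\xi=-H_0/2$, $y=-\cos(qx+\varphi)$, $c=\cos(q/2)\approx-0.362$, and $s=\sin(q/2)$. Define $A=c-\xi$ and $B=c-y$. Then

$$H^\infty-E_*=2A+\Delta B,\qquad E_*=-(2+\Delta)c .$$

The identity $\cos^2a+\cos^2b-2\cos a\cos b\cos(a-b)=\sin^2(a-b)$, applied in momentum space, gives

$$\xi^2y+y\xi^2-2\cos q\;\xi y\xi=\sin^2\!q\;y .$$

In position space it gives the same relation with $\xi$ and $y$ exchanged. These are Askey–Wilson relations [19]. In terms of anticommutators of $A$ and $B$, the first reads

$$\{A,\{A,B\}\}=4c^2ABA+4cs^2\left(A^2-2cA+\{A,B\}\right).$$

For the bounded Hermitian operator $X=s^2(A+B-c)-\{A,B\}/4c$, it follows that

$$\{X,A\}=A(s^2-cB)A,\qquad \{X,B\}=B(s^2-cA)B .$$

Both middle factors are at least $\gamma=1-2c^2-|c|>0$. Therefore

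$$\{X,H^\infty-E_*\}\ge\gamma\,(2A^2+\Delta B^2). \tag{B1}$$

Next, $A^2+B^2$ is bounded below by a positive constant. Indeed, since $\beta$ is irrational, $B$ vanishes on at most two sites for any $\varphi$. By compactness, any six consecutive sites contain an adjacent pair on which $|B|$ exceeds a fixed constant. On that pair, $\psi$ is controlled by $B\psi$. The recurrence

$$\psi(x+1)+\psi(x-1)=2c\psi(x)-2(A\psi)(x)$$

controls the other four sites. Summing over blocks gives $\|\psi\|\lesssim\|A\psi\|+\|B\psi\|$.

Taking expectation values in Eq. (B1) now yields

$$\|(H^\infty-E_*)\psi\|\gtrsim\min(\Delta,1)\,\|\psi\|, \tag{B2}$$

uniformly in $\Delta$ and $\varphi$. At small amplitude, $E_*=\varepsilon_0-c\delta$ lies in the interval of Lemma 1(a), because $|c|<1/2$. A curve $E(\delta)$ can thus start at $\varepsilon_0$, follow $E_*$, and end anywhere in the gap.

For the IPR, take the principal state at $E_*$ and let $\Delta\to\infty$. Number the sites $j=1,2,\dots$ and write $B_j=c-\cos\theta_j$, with $\theta_{j+1}=\theta_j+q$. The eigenvalue equation gives $\|B\psi\|=O(1/\Delta)$. Applying Eq. (B2) to $\psi$ extended by zero gives $|\psi_1|\gtrsim1$. Hence $\theta_1=\pm q/2+O(1/\Delta)$.

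Suppose the sign is negative. Then $B_1+B_2=O(\Delta^{-2})$ and $\psi_3=O(1/\Delta)$. The first two rows of the eigenvalue equation give

$$(2c+U_1+\Delta B_1)(2c-\Delta B_1)=1+O(1/\Delta),$$

where $U_1\in\{0,1\}$ is the end-site energy. The left side is at most $(2c+U_1/2)^2<1$, a contradiction.

The sign is therefore positive, and $\psi_2,\psi_3=O(1/\Delta)$. Applying Eq. (B2) to the restriction of $\psi$ to $j\ge3$ bounds its norm by $O(1/\Delta)$. This proves the IPR estimate.

**Proof of Proposition 2(c).** The first statement is Lemma 1(a). For the second, we use the standard tight-binding limit $V_p\to\infty$ [20], with energies measured from the band center in units of $J$:

- The lowest band converges to $-2\cos k$, together with its first two derivatives.
- The other bands recede to infinity.
- The lowest-band matrix elements of $e^{iqx}$ converge uniformly to 1 in the Wannier gauge.

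The proof of Lemma 1(a) then holds uniformly in $V_p$, with an additional relative error $o(1)$. It keeps $\varepsilon_0$ in the gap for $\delta\le\delta_1J$, with $\delta_1$ fixed.

For $\delta_1J\le\delta\le\Delta$, the lowest-band block converges in norm to the chain Hamiltonian, and the Schur correction from the other bands tends to zero. The curve from part (b) has a fixed distance from the chain spectrum on this interval. It therefore also avoids the continuum spectrum for large $V_p$. ∎

## Appendix C: Bragg ladder in the continuum

For $K\notin\pi\mathbb Z$, the Bloch energies at quasimomentum $K$ are simple for all real $V_p$. The energies and states are thus real analytic in $V_p$. Regularity of all rungs requires countably many analytic functions to be nonzero. It suffices to check each of them at $V_p=0$, since each then has only countably many zeros.

At $V_p=0$, we have $M_j=1$ and $\varepsilon_K=K^2$. With $K=K_j$ or $K_{j+1}$, the detunings are

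$$(K\mp q+2\pi n)^2+(K\pm q)^2-2K^2=4\pi^2(2\beta^2+nr\beta+n^2),$$

where $n\in\mathbb Z$ and $r=(K\mp q)/\pi\beta$ is an integer. Using $\beta^2=1-\beta$, the bracket becomes $(nr-2)\beta+n^2+2$. This never vanishes, because $\beta$ is irrational and $n^2+2>0$. All rungs are therefore regular outside a countable set of depths.

Finally, infinitely many $K_j$ lie at a distance of at least 1 from $\pi\mathbb Z$. In a complex disc of radius $1/2$ around such a point, the free level $K^2$ is separated from the others by an amount $\gtrsim K_j$. For large $j$, perturbation theory shows that $\varepsilon_K-K^2$ is analytic and uniformly bounded in that disc. Cauchy's estimate gives $v_{K_j}=2K_j+O(1)$, so these velocities are unbounded. ∎
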